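\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref,fullpage}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Conditional Expectations for\\ $C^*$-Irreducible Inclusions of Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

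\begin{abstract}
A unital inclusion of $C^*$-algebras is $C^*$-irreducible if all of its intermediate $C^*$-algebras are simple. By results of Pop, Popa and R{\o}rdam, an inclusion of II$_1$ factors with separable preduals is $C^*$-irreducible precisely when it is irreducible and has finite index. In type III an irreducible inclusion need not have a conditional expectation, and R{\o}rdam asked what happens there. We prove that every $C^*$-irreducible inclusion of factors $\N\subseteq\M$ with separable preduals has a faithful normal conditional expectation. If $\N$ is of type III$_\lambda$ with $0<\lambda\leq1$, we deduce that $C^*$-irreducibility is again equivalent to irreducibility together with finite index. Both facts come from a theorem about singular extensions of normal states. We also disprove R{\o}rdam's proposed characterization of $C^*$-irreducibility by finite suprema of projections. We do not determine the index in type III$_0$.
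\end{abstract}
\maketitle

\section{Introduction}

\subsection{Inclusions of Factors}

Throughout, $\N\subseteq\M$ denotes a unital inclusion of von Neumann algebras with separable preduals, in which $\N$ is a factor. It is \emph{irreducible} if $\N'\cap\M=\bbC$. A \emph{conditional expectation} is a u.c.p.\ (unital completely positive) map $E:\M\to\N$ which fixes $\N$. Normality is not part of the definition. Following Pimsner and Popa \cite{PP}, we say that the inclusion has \emph{finite index} if there are a conditional expectation $E$ and a constant $\kappa>0$ such that $E(x)\geq\kappa x$ for all $x\in\M_+$.

\subsection{$C^*$-Irreducible Inclusions}

A unital inclusion of $C^*$-algebras $\A\subseteq\B$ is \emph{hereditarily essential} if $\A$ has non-zero intersection with every non-zero ideal of every intermediate $C^*$-algebra. It is \emph{$C^*$-irreducible} \cite{Rordam} if every intermediate $C^*$-algebra is simple, or equivalently, if it is hereditarily essential and $\A$ is simple. The factor $\N$ is simple exactly when it is finite or of type III.

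These conditions can be tested with \emph{pseudo-expectations} \cite{Pitts}, the u.c.p.\ maps $\theta:\B\to I(\A)$ which fix $\A$. Here $I(\A)$ is Hamana's injective envelope \cite{Hamana}.

\begin{theorem}[{\cite[Theorem 3.5]{PZ}}]\label{PZ}
A unital inclusion of $C^*$-algebras is hereditarily essential if and only if all of its pseudo-expectations are faithful.
\end{theorem}

A $C^*$-irreducible inclusion can fail to have any conditional expectation. For instance, Ozawa showed that $C_r^*(\bbF_2)\subseteq C(\partial\bbF_2)\rtimes_r\bbF_2\subseteq I(C_r^*(\bbF_2))$ \cite{Ozawa}. By rigidity of the injective envelope, the second inclusion is the only pseudo-expectation for the first.

\subsection{Singular States}

We say that $\N\subseteq\M$ \emph{has only normal extensions} if every state on $\M$ whose restriction to $\N$ is normal is itself normal. By passing to singular parts, this is the same as saying that no singular state on $\M$ has a normal restriction to $\N$.

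For II$_1$ factors, the relevance of singular states to $C^*$-irreducibility appears in the proof of \cite[Theorem 4.4]{Rordam}, which builds on \cite{Pop}. That idea works for all factors.

\begin{proposition}\label{criterion}
The inclusion $\N\subseteq\M$ is hereditarily essential if and only if it is irreducible and has only normal extensions.
\end{proposition}

\begin{proof}
($\Rightarrow$) If $p\in\N'\cap\M$ were a non-trivial projection, then $\N p$ would be a non-zero ideal of $\N p+\N(1-p)$ meeting $\N$ trivially. So the inclusion is irreducible.

Suppose that $\omega$ is a singular state on $\M$ with normal restriction to $\N$. Let $(\pi,\zeta)$ be its GNS representation, and let $\Theta$ be the compression of $\pi$ to $H_0=\overline{\pi(\N)\zeta}$. Then $\Theta|_{\N}$ is a faithful normal representation and $H_0$ is separable. Choose contractions $x_k\in\N$ such that the vectors $\pi(x_k)\zeta$ are total in $H_0$. The functional $\sum_k2^{-k}\omega(x_k^*\,\cdot\,x_k)$ is singular, so it vanishes on a non-zero projection $e\in\M$ \cite[Theorem III.3.8]{Tak}. Hence $\Theta(e)=0$. By injectivity there is a u.c.p.\ map $\Psi:B(H_0)\to I(\N)$ such that $\Psi\circ\Theta$ fixes $\N$. This is a pseudo-expectation which is not faithful, contrary to Theorem \ref{PZ}.

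($\Leftarrow$) Let $\theta$ be a pseudo-expectation. Compose it with a u.c.p.\ map $I(\N)\to B(L^2(\N))$ fixing $\N$, and call the result $\Theta$. The composition of $\Theta$ with any vector state is normal on $\N$, hence on $\M$. So $\Theta$ is normal, and $\{b\in\M:\Theta(b^*b)=0\}=\M q$ for a projection $q\neq1$. Since $\Theta$ is an $\N$-bimodule map, $\M q$ is a right $\N$-module, so $q\in\N'\cap\M$. Thus $q=0$ and $\theta$ is faithful. Now apply Theorem \ref{PZ}.
\end{proof}

\subsection{The Main Question}

Two results on $C^*$-irreducible subfactors form our starting point:
\begin{itemize}
\item An irreducible inclusion of simple unital $C^*$-algebras with finite index is $C^*$-irreducible. This is due to Izumi \cite{Izumi}; see \cite[Section 3]{Rordam}.
\item An inclusion of II$_1$ factors with separable preduals is $C^*$-irreducible if and only if it is irreducible with finite index \cite[Theorem 4.4]{Rordam}. This rests on the work of Pop \cite{Pop} and Popa \cite{Popa} on singular extensions of the trace.
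\end{itemize}
In both results a conditional expectation is available from the start. It may be absent in type III, and no description of the $C^*$-irreducible inclusions has been given there. R{\o}rdam posed the following two questions.

\begin{question}[\cite{Rordam}, Question 4.6]\label{Q1}
Must an irreducible inclusion of type III factors be $C^*$-irreducible?
\end{question}

\begin{question}[\cite{Rordam}, Question 4.2]\label{Q2}
Is an inclusion of factors $\N\subseteq\M$ $C^*$-irreducible if and only if, for every non-zero projection $p\in\M$, there are finitely many unitaries $u_j\in\N$ with $\bigvee_ju_j^*pu_j=1$?
\end{question}

Behind Question \ref{Q1} lies the problem of deciding which type III inclusions are $C^*$-irreducible. We solve this problem outside type III$_0$. The main step, valid for all types, is to produce the missing conditional expectation.

\subsection{Main Results}

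The following statement combines Theorem \ref{expectation}, Theorem \ref{index} and Corollary \ref{classification}. No conditional expectation is assumed in it.

\begin{theorem*}[main positive result]
If $\N\subseteq\M$ has only normal extensions, and in particular if it is $C^*$-irreducible, then there is a faithful normal conditional expectation $\M\to\N$. If $\N$ is of type III$_\lambda$ with $0<\lambda\leq1$, then:
\begin{enumerate}
\item $\N\subseteq\M$ has only normal extensions if and only if it has finite index;
\item $\N\subseteq\M$ is $C^*$-irreducible if and only if it is irreducible and has finite index.
\end{enumerate}
\end{theorem*}

Part (1) is the type III counterpart of the Pop--Popa theorem. Part (2) gives a negative answer to Question \ref{Q1} (Example \ref{crossed}).

When $\N$ is not of type III$_1$, the expectation comes from a fixed point argument. In type III$_1$, we cut elements of $\N$ into about $1/\delta$ pieces, each with modular spectrum of width about $\delta$. The pieces nearly centralize a state on a matrix algebra over $\N$, with squared error $O(\delta^2)$. A random walk produces a vector over $\M$ which they centralize with squared error $O(\delta^{3/2})$. Reassembling the pieces costs a factor $1/\delta$, which this error can absorb.

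Cutting into narrow spectral pieces is a technique of Haagerup \cite{Haagerup87}. Compensating their frequencies with an auxiliary matrix algebra is close in spirit to Regev and Vidick \cite{RV}. We do not need the recent solution of the bicentralizer problem \cite{HM}.

Question \ref{Q2} also has a negative answer (Corollary \ref{join}).

\begin{theorem*}[main negative result]
Every irreducible inclusion of II$_1$ factors satisfies the condition on projections in Question \ref{Q2}. Hence this condition does not imply $C^*$-irreducibility.
\end{theorem*}

\section{Positive Results}

\subsection{Uniform Integrability}

We use the standard form $L^2(\mathcal P)$ of a von Neumann algebra $\mathcal P$ \cite{Haagerup75}, with conjugation $J$ and right action $\eta x=Jx^*J\eta$. A normal positive functional $\chi$ is implemented by a unique vector $\chi^{1/2}$ in the positive cone. For a unitary $w$ we write $w\chi w^*=\chi(w^*\,\cdot\,w)$. We need three facts:
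\begin{itemize}
\item Vectors in the positive cone are fixed by $J$ and have non-negative inner products.
\item $(w\chi w^*)^{1/2}=w\chi^{1/2}w^*$.
\item Normal states satisfy the Powers--St{\o}rmer inequalities
\begin{equation}\label{PS}
\|\chi_1^{1/2}-\chi_2^{1/2}\|^2\leq\|\chi_1-\chi_2\|\leq2\|\chi_1^{1/2}-\chi_2^{1/2}\|.
\end{equation}
\end{itemize}

\begin{lemma}\label{UI}
Suppose that $\N\subseteq\M$ has only normal extensions, and let $\omega_0$ be a faithful normal state on $\M$. Let $(\chi_k)$ be a bounded sequence of positive functionals on $\M$ such that every weak* cluster point of $(\chi_k|_{\N})$ is normal. If $x_k\in\M$, $0\leq x_k\leq1$ and $\omega_0(x_k)\to0$, then $\chi_k(x_k)\to0$.
\end{lemma}

\begin{proof}
Otherwise, after passing to a subsequence, $\chi_k(x_k)\geq2\gamma>0$ and $\omega_0(x_k)\leq2^{-k}$ for all $k$. The function $f(t)=t/(1+t)$ is operator monotone on $[0,\infty)$, so we may define
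\[
z_j=\sup_{l\geq j}f(x_j+\dots+x_l)\in\M .
\]
The sequence $(z_j)$ is decreasing and $\omega_0(z_j)\leq2^{1-j}$, so $z_j\downarrow0$. For $k\geq j$ we have $z_j\geq f(x_k)\geq x_k/2$. Hence a weak* cluster point $\chi$ of $(\chi_k)$ satisfies $\chi(z_j)\geq\gamma$ for all $j$. So $\chi$ is not normal although $\chi|_{\N}$ is, a contradiction.
\end{proof}

\begin{corollary}\label{overlap}
With $\N\subseteq\M$ and $\omega_0$ as in Lemma \ref{UI}, there are $c,\varepsilon>0$ such that every normal state $\chi$ on $\M$ with $\|\chi|_{\N}-\omega_0|_{\N}\|\leq3\varepsilon$ satisfies $\ip{\chi^{1/2}}{\omega_0^{1/2}}\geq c$.
\end{corollary}

\begin{proof}
If not, there are normal states $\chi_k$ with $\chi_k|_{\N}\to\omega_0|_{\N}$ in norm and $\ip{\chi_k^{1/2}}{\omega_0^{1/2}}\to0$. By \eqref{PS}, $\|\chi_k-\omega_0\|\to2$. So there are projections $e_k$ with $\chi_k(e_k)\to1$ and $\omega_0(e_k)\to0$, contrary to Lemma \ref{UI}.
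\end{proof}

\subsection{Factors Not of Type III$_1$}

\begin{proposition}\label{discrete}
If $\N\subseteq\M$ has only normal extensions and $\N$ is not of type III$_1$, then there is a conditional expectation $\M\to\N$.
\end{proposition}

\begin{proof}
There are a semifinite von Neumann subalgebra $\N_0\subseteq\N$, a faithful normal conditional expectation $E_0:\N\to\N_0$, and a unitary $U\in\N$ which normalizes $\N_0$ and generates $\N$ together with $\N_0$. If $\N$ is semifinite, take $\N_0=\N$ and $U=1$. In type III$_\lambda$ with $0\leq\lambda<1$, this is Connes' discrete decomposition $\N=\N_0\rtimes\bbZ$ \cite{Connes}; see \cite[Chapter XII]{Tak}.

Let $H=L^2(\N)$, and let $K$ be the set of u.c.p.\ maps $\M\to B(H)$ which fix $\N$. It is non-empty by Arveson's extension theorem, convex, and compact in the point-weak topology. We seek an element of $K$ whose range commutes with the right action of $\N$.

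Fix a faithful normal semifinite trace $\Tr$ on $\N_0$ and projections $f_j\uparrow1$ in $\N_0$ of finite trace. Put $\varphi_j=\Tr(f_jE_0(\cdot)f_j)$ and $\xi_j=\varphi_j^{1/2}$. The support of $\varphi_j$ is $f_j$, so $\overline{\N\xi_j}=Hf_j$. The unitaries in the group
\[
G_j=\{u+1-f_j:u\in\U(f_j\N_0f_j)\}
\]
leave $\varphi_j$ invariant, and therefore commute with $\xi_j$.

The positive extensions of $\varphi_j$ to $\M$ form a non-empty weak* compact convex set. By hypothesis this set lies in $\M_*$, so it is weakly compact there. The group $G_j$ acts on it by conjugation, which is isometric. The Ryll-Nardzewski theorem provides a $G_j$-invariant extension $\omega_j$. The formula
\[
\ip{\Theta_j(b)x\xi_j}{y\xi_j}=\omega_j(y^*bx),\qquad b\in\M,\ x,y\in\N,
\]
defines a u.c.p.\ map $\Theta_j:\M\to B(Hf_j)$ extending the left action of $\N$. For $v\in G_j$ we have $x\xi_jv=xv\xi_j$, so the invariance of $\omega_j$ shows that $\Theta_j(\M)$ commutes with the right action of $f_j\N_0f_j$.

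Take the direct sum of $\Theta_j$ with the compression to $H(1-f_j)$ of any element of $K$. This is an element of $K$ whose range commutes with $Jf_j\N_0f_jJ$. A cluster point of these maps lies in
\[
K_0=\{\Theta\in K:\Theta(\M)\subseteq(J\N_0J)'\}.
\]
So $K_0$ is a non-empty compact convex set, and conjugation by $JUJ$ preserves it. By the Markov--Kakutani theorem this conjugation has a fixed point in $K_0$. The range of that fixed point lies in $(J\N J)'=\N$.
\end{proof}

\subsection{Factors of Type III$_1$}

Fix a faithful normal state $\varphi$ on $\N$, with vector $\xi=\varphi^{1/2}$, modular operator $\Delta$ and modular group $\sigma$. Thus $\xi x=\Delta^{1/2}x\xi$ for $x\in\N$. Let $\N_c$ be the set of elements of $\N$ with compact Arveson spectrum for $\sigma$. It is a $\sigma$-weakly dense $*$-subalgebra of entire elements, invariant under every $\sigma_z$ with $z\in\bbC$.

The next lemma is a variant of Takesaki's criterion \cite{Tak72} for the existence of a conditional expectation.

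\begin{lemma}\label{KMS}
Let $\omega$ be a non-zero positive functional on $\M$ such that $\omega|_{\N}\leq\varphi$ and
\begin{equation}\label{kms}
\omega(xb)=\omega(b\,\sigma_{-i}(x)),\qquad x\in\N_c,\ b\in\M.
\end{equation}
Then there is a conditional expectation $\M\to\N$.
\end{lemma}

\begin{proof}
Since $\omega|_{\N}\leq\varphi$, the formula $\ip{\Theta(b)x\xi}{y\xi}=\omega(y^*bx)$ defines a completely positive $\N$-bimodule map $\Theta:\M\to B(L^2(\N))$. For $a\in\N_c$ we have $\xi a=\sigma_{-i/2}(a)\xi$. So \eqref{kms} gives
\[
\ip{\Theta(b)(x\xi a)}{y\xi}=\omega(y^*bx\,\sigma_{-i/2}(a))=\omega(\sigma_{i/2}(a)\,y^*bx)=\ip{\Theta(b)x\xi}{y\xi a^*}.
\]
Thus $\Theta(b)$ commutes with the right action of $\N$, that is, $\Theta(b)\in\N$. The element $\Theta(1)$ is central in $\N$, so it is the scalar $\omega(1)>0$. Hence $\Theta/\omega(1)$ is a conditional expectation.
\end{proof}

We now describe the spectral pieces. Fix a smooth even function $g\geq0$ on $\bbR$, supported in $[-1,1]$, with $\sum_{m\in\bbZ}g(t-m)=1$ for all $t$. Put $\hat g(z)=\int g(t)e^{-izt}\,dt$ and
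\[
C_0=\sup_{\theta\in\bbR}\sum_{j\in\bbZ}|\hat g(\theta+2\pi j)|<\infty.
\]
For $x\in\N_c$, $0<\delta\leq1$ and $m\in\bbZ$, define
\[
x_m=\frac{\delta}{2\pi}\int_{\bbR}\hat g(\delta s)e^{-i\delta ms}\sigma_s(x)\,ds,\qquad\text{so that}\qquad x_m\xi=g(\delta^{-1}\log\Delta-m)\,x\xi .
\]

\begin{lemma}\label{pieces}
Let $x\in\N_c$ be self-adjoint, with $\|x\|\leq1/C_0$ and spectrum in $[-(L-1),L-1]$. Then:
\begin{enumerate}
\item $x_m^*=x_{-m}$, $x_m=0$ when $|m|>L/\delta$, and $\sum_mx_m=x$;
\item $\|\sum_me^{im\theta}x_m\|\leq1$ for all $\theta\in\bbR$, and hence $\|x_m\|\leq1$;
\item $\sum_me^{\delta m}x_m\to\sigma_{-i}(x)$ in norm as $\delta\to0$;
\item $\sum_m\|e^{\delta m/2}x_m\xi-\xi x_m\|^2\leq e^{L+1}\delta^2\|x\xi\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the two formulas for $x_m$. For $\theta\in\bbC$, Poisson summation gives
\[
\sum_me^{im\theta}g(t-m)=\sum_j\hat g(\theta+2\pi j)e^{i(\theta+2\pi j)t}.
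\]
Substituting $t=\delta^{-1}\log\Delta$ and applying both sides to $x\xi$, we obtain
\[
\sum_me^{im\theta}x_m=\sum_j\hat g(\theta+2\pi j)\,\sigma_{(\theta+2\pi j)/\delta}(x).
\]
For real $\theta$ this proves (2). For $\theta=-i\delta$ the right side is $\sum_j\hat g(2\pi j-i\delta)\sigma_{2\pi j/\delta}(\sigma_{-i}(x))$. Now $\hat g(0)=1$, $\hat g(2\pi j)=0$ for $j\neq0$, and $\hat g(2\pi j-i\delta)=O(j^{-2})$ uniformly in $\delta\leq1$. So (3) follows by dominated convergence.

The vector $x_m\xi$ lies in the spectral subspace $|\log\Delta-\delta m|\leq\delta$. For $|m|\leq L/\delta$, the operator $e^{\delta m/2}-\Delta^{1/2}$ has norm at most $e^{(L+1)/2}\delta$ on this subspace. Since $\sum_m\|x_m\xi\|^2\leq\|x\xi\|^2$, we get (4).
\end{proof}

We will use the Connes--St{\o}rmer transitivity theorem \cite{CS}: if $\N$ is of type III$_1$, then $\inf_{u\in\U(\N)}\|u\rho_1u^*-\rho_2\|=0$ for all normal states $\rho_1,\rho_2$ on $\N$.

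\begin{proposition}\label{continuous}
If $\N\subseteq\M$ has only normal extensions and $\N$ is of type III$_1$, then there is a conditional expectation $\M\to\N$.
\end{proposition}

\begin{proof}
Fix a faithful normal state $\omega_0$ on $\M$, and take $c,\varepsilon$ from Corollary \ref{overlap}. Let $X\subseteq\N_c$ be a finite non-empty set of self-adjoint elements of norm at most $1/C_0$. Choose $L>1$ so that their spectra lie in $[-(L-1),L-1]$. Below, $C$ denotes a constant which may depend on $X$ and $L$ but not on $\delta$, and which may change from line to line.

For all small $\delta$ we will construct a positive functional $\omega_\delta$ on $\M$ such that
\begin{gather}
c^2/16\leq\omega_\delta(1)\leq1,\qquad\omega_\delta(a)\leq\varphi(a)+C\delta^{1/4}\|a\|\quad(a\in\N_+),\label{goal1}\\
\Big|\omega_\delta(xb)-\omega_\delta\Big(b\sum_me^{\delta m}x_m\Big)\Big|\leq C\delta^{1/4}\|b\|\quad(x\in X,\ b\in\M).\label{goal2}
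\end{gather}
This suffices. By Lemma \ref{pieces}(3), a weak* cluster point as $\delta\to0$ satisfies \eqref{kms} for $x\in X$. It has mass between $c^2/16$ and $1$, and it is dominated by $\varphi$ on $\N$. Since $c$ does not depend on $X$, a further cluster point as $X$ increases satisfies the hypotheses of Lemma \ref{KMS}.

\smallskip
\emph{Step 1: a state which is nearly centralized.}
Let $n=\lceil\delta^{-4}\rceil$ and $d_k=\lceil e^{\delta k}\rceil$ for $1\leq k\leq n$, so that $e^{\delta k}\leq d_k\leq2e^{\delta k}$. Write $d_{kl}=\min(d_k,d_l)$. Let $\mathbb M$ be the matrix algebra indexed by the pairs $(k,s)$ with $1\leq k\leq n$ and $1\leq s\leq d_k$. Put
\[
v_{kl}=\sum_{s\leq d_{kl}}e_{(k,s),(l,s)},\qquad1_k=v_{kk},\qquad\widetilde\N=\N\otimes\mathbb M,\qquad\widetilde\M=\M\otimes\mathbb M.
\]
Then $L^2(\widetilde\M)=L^2(\M)\otimes L^2(\mathbb M,\Tr)$, and similarly for $\widetilde\N$. Let $\rho$ be the state on $\widetilde\N$ with
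\[
\rho^{1/2}=Z^{-1/2}\sum_ke^{-\delta k/2}\,\xi\otimes1_k,\qquad Z=\sum_kd_ke^{-\delta k}\geq n.
\]
Note that $\rho(a\otimes1)=\varphi(a)$ for $a\in\N$, and that $\rho(1\otimes1_k)\leq2/n$.

For $x\in X$, define the self-adjoint element
\[
h_x=\sum_{k,l}x_{k-l}\otimes v_{kl}\in\widetilde\N.
\]
It is a direct sum, over $s$, of compressions of the Laurent matrix $(x_{k-l})_{k,l\in\bbZ}$. So $\|h_x\|\leq1$ by Lemma \ref{pieces}(2). For a vector $\eta=\sum_k\eta_k\otimes1_k$ in $L^2(\widetilde\N)$ or $L^2(\widetilde\M)$, we have
\begin{equation}\label{energy}
\|h_x\eta-\eta h_x\|^2=\sum_{k,l}d_{kl}\,\|x_{k-l}\eta_l-\eta_kx_{k-l}\|^2.
\end{equation}
Since $d_{kl}e^{-\delta k}\leq2$, Lemma \ref{pieces}(4) gives
\begin{equation}\label{small}
\|h_x\rho^{1/2}-\rho^{1/2}h_x\|^2\leq\frac{2n}{Z}\sum_m\|e^{\delta m/2}x_m\xi-\xi x_m\|^2\leq C\delta^2.
\end{equation}

\smallskip
\emph{Step 2: a random walk.}
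Let $u_x=e^{ih_x}$. Left and right multiplication by $h_x$ are commuting self-adjoint contractions, and $\frac12|s-t|\leq|e^{is}-e^{it}|\leq|s-t|$ for $s,t\in[-1,1]$. Hence every vector $\eta$ satisfies
\begin{equation}\label{compare}
\tfrac12\|h_x\eta-\eta h_x\|\leq\|u_x\eta u_x^*-\eta\|\leq\|h_x\eta-\eta h_x\|.
\end{equation}
Let $V=\prod_k\U(1_k\mathbb M1_k)$, a compact group of unitaries commuting with $\rho^{1/2}$. Consider the random unitary $w_1=vuv'\in\widetilde\N$, whose three factors are independent. The factors $v$ and $v'$ are Haar distributed in $V$. The factor $u$ equals $1$ with probability $1/2$, and equals each $u_x^{\pm1}$ with probability $1/(4|X|)$.

On either $L^2(\widetilde\N)$ or $L^2(\widetilde\M)$, define $T\eta=\bbE(w_1\eta w_1^*)$. Then $T=\Pi T_0\Pi$, where $T_0\eta=\bbE(u\eta u^*)$ and $\Pi$ is the orthogonal projection onto the vectors of the form $\sum_k\eta_k\otimes1_k$. Thus $0\leq T\leq1$, and
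\begin{equation}\label{dirichlet}
\ip{(1-T)\eta}{\eta}=\frac1{4|X|}\sum_{x\in X}\|u_x\eta u_x^*-\eta\|^2\qquad\text{whenever }\Pi\eta=\eta.
\end{equation}
Let $r=\lceil\delta^{-3/2}\rceil$, and let $w$ be a product of $r$ independent copies of $w_1$. By \eqref{small}, \eqref{compare} and \eqref{dirichlet},
\[
\bbE\|w\rho^{1/2}w^*-\rho^{1/2}\|^2=2\ip{(1-T^r)\rho^{1/2}}{\rho^{1/2}}\leq2r\ip{(1-T)\rho^{1/2}}{\rho^{1/2}}\leq C\delta^{1/2}.
\]
It follows from \eqref{PS} that
\begin{equation}\label{drift}
\bbE\|w\rho w^*-\rho\|\leq C\delta^{1/4}.
\end{equation}

\smallskip
\emph{Step 3: a vector over $\M$.}
Since $\N$ is properly infinite, there is an isomorphism $\alpha:\widetilde\M\to\M$ with $\alpha(\widetilde\N)=\N$. By the Connes--St{\o}rmer theorem, we may compose $\alpha$ with conjugation by a unitary of $\N$ so that $\chi=\omega_0\circ\alpha$ satisfies $\|\chi|_{\widetilde\N}-\rho\|\leq\delta$. Put
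\[
\eta=T^r\chi^{1/2}=\bbE(w\chi^{1/2}w^*)\in L^2(\widetilde\M).
\]
Then $\|\eta\|\leq1$, $J\eta=\eta$ and $\Pi\eta=\eta$. So $\eta=\sum_k\eta_k\otimes1_k$ with $J\eta_k=\eta_k$, and $\sum_kd_k\|\eta_k\|^2\leq1$. We record three estimates.

First, for small $\delta$, \eqref{drift} shows that $\|w\rho w^*-\rho\|\leq\varepsilon$ with probability at least $1/2$. In that event the restrictions of $w\chi w^*$ and $\chi$ to $\widetilde\N$ are within $\varepsilon+2\delta\leq3\varepsilon$ of each other. Corollary \ref{overlap}, transported by $\alpha$, then gives $\ip{w\chi^{1/2}w^*}{\chi^{1/2}}\geq c$. This inner product is never negative, so
\begin{equation}\label{mass}
\|\eta\|\geq\ip{\eta}{\chi^{1/2}}\geq c/2.
\end{equation}

Second, for $a\in\widetilde\N_+$, convexity and \eqref{drift} give
\begin{equation}\label{marginal}
\ip{a\eta}{\eta}\leq\bbE\|a^{1/2}w\chi^{1/2}w^*\|^2=\bbE\,\chi(w^*aw)\leq\rho(a)+C\delta^{1/4}\|a\|.
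\end{equation}

Third, $\ip{(1-T)\eta}{\eta}\leq\max_{0\leq t\leq1}t^{2r}(1-t)\leq1/r$. For $x\in X$, write $\epsilon_{kl}=\|x_{k-l}\eta_l-\eta_kx_{k-l}\|$. By \eqref{energy}, \eqref{compare} and \eqref{dirichlet},
\begin{equation}\label{error}
\sum_{k,l}d_{kl}\,\epsilon_{kl}^2\leq C\delta^{3/2}.
\end{equation}

\smallskip
\emph{Step 4: reassembling the pieces.}
Let $S=\{k\in\bbZ:L/\delta<k<n+1-L/\delta\}$ and $\beta_k=\min\{1,\delta^3\operatorname{dist}(k,\bbZ\setminus S)\}$. Define
\[
\omega_\delta(b)=\sum_k\beta_ke^{\delta k}\ip{b\eta_k}{\eta_k},\qquad b\in\M.
\]
For $b\geq0$ we have $\omega_\delta(b)\leq\ip{(b\otimes1)\eta}{\eta}$. Together with \eqref{marginal}, this gives the upper bounds in \eqref{goal1}. At most $C\delta^{-3}$ indices $k\in[1,n]$ have $\beta_k<1$, so the projection $p=\sum_{\beta_k<1}1\otimes1_k$ satisfies $\rho(p)\leq C\delta$. By \eqref{mass} and \eqref{marginal}, for small $\delta$,
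\[
\omega_\delta(1)\geq\tfrac12\big(\|\eta\|^2-\ip{p\eta}{\eta}\big)\geq c^2/16.
\]

It remains to prove \eqref{goal2}. Let $x\in X$ and $\|b\|\leq1$. In the sums below, $(k,l)$ ranges over the pairs in $[1,n]^2$ with $|k-l|\leq L/\delta$. Each index occurs in at most $C/\delta$ such pairs, and $e^{\delta k}\leq e^Ld_{kl}$ for all of them. Since $\beta$ vanishes outside $S$, Lemma \ref{pieces}(1) gives
\begin{align*}
\omega_\delta(xb)&=\sum_{k,l}\beta_ke^{\delta k}\ip{x_{k-l}b\eta_k}{\eta_k},\\
\omega_\delta\Big(b\sum_me^{\delta m}x_m\Big)&=\sum_{k,l}\beta_le^{\delta k}\ip{bx_{k-l}\eta_l}{\eta_l}.
\end{align*}
As $|\beta_k-\beta_l|\leq L\delta^2$, replacing $\beta_l$ by $\beta_k$ in the second sum changes it by at most $C\delta^2\sum_{k,l}d_l\|\eta_l\|^2\leq C\delta$.

Now write $y=x_{k-l}$. Applying $J$ shows that $\|\eta_ly^*-y^*\eta_k\|=\epsilon_{kl}$. Also $\ip{b\eta_ky}{\eta_l}=\ip{b\eta_k}{\eta_ly^*}$. Hence
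\[
|\ip{by\eta_l}{\eta_l}-\ip{yb\eta_k}{\eta_k}|\leq\epsilon_{kl}(\|\eta_l\|+\|\eta_k\|).
\]
By the Cauchy--Schwarz inequality and \eqref{error}, the remaining difference between the two sums is at most
\[
e^L\Big(\sum_{k,l}d_{kl}\epsilon_{kl}^2\Big)^{1/2}\Big(\sum_{k,l}d_{kl}(\|\eta_l\|+\|\eta_k\|)^2\Big)^{1/2}\leq C\delta^{3/4}\delta^{-1/2}=C\delta^{1/4}.
\]
This proves \eqref{goal2}.
\end{proof}

\begin{theorem}\label{expectation}
If $\N\subseteq\M$ has only normal extensions, then there is a faithful normal conditional expectation $\M\to\N$. In particular, this holds if $\N\subseteq\M$ is hereditarily essential.
\end{theorem}

\begin{proof}
Propositions \ref{discrete} and \ref{continuous} provide a conditional expectation $E$. For every normal state $\psi$ on $\N$, the extension $\psi\circ E$ is normal. So $E$ is normal. As in the proof of Proposition \ref{criterion}, its support projection lies in $\N'\cap\M$.

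If $p\in\N'\cap\M$ is a non-zero projection, then $\N\cong\N p$, and $\N p\subseteq p\M p$ again has only normal extensions. So there is a normal conditional expectation $\M\to\N$ with support under $p$. A maximal family of normal conditional expectations with orthogonal supports is therefore countable, with supports summing to $1$. A convex combination of this family with non-zero coefficients is faithful. The last assertion follows from Proposition \ref{criterion}.
\end{proof}

\subsection{Finite Index}

Connes, Haagerup and St{\o}rmer \cite{CHS} proved that if $\N$ is of type III$_\lambda$, then any two normal states satisfy
\begin{equation}\label{diameter}
\inf_{u\in\U(\N)}\|u\rho_1u^*-\rho_2\|\leq2\,\frac{1-\lambda^{1/2}}{1+\lambda^{1/2}}.
\end{equation}
For $\lambda>0$ the right side is less than $2$, and this forces the expectation to have finite index.

\begin{theorem}\label{index}
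Let $\N$ be of type III$_\lambda$ with $0<\lambda\leq1$. Then $\N\subseteq\M$ has only normal extensions if and only if it has finite index.
\end{theorem}

\begin{proof}
($\Leftarrow$) Suppose that $E(x)\geq\kappa x$ on $\M_+$. Then $E$ is normal. Indeed, if $x_i\downarrow0$ and $E(x_i)\downarrow a$, then $E(x_i)$ decreases to $a\in\N_+$; to see that $a=0$, suppose otherwise and let $\psi$ be a normal state on $\N$ with $\psi(a)>0$. Then $\psi\circ E$ has a non-zero singular part. As $E$ is an $\N$-bimodule map, it splits as $E=E_n+E_s$ with $E_n$ normal and $E_s$ singular, both completely positive $\N$-bimodule maps. Since $x\mapsto E(x)-\kappa x$ is positive, so is its normal part $x\mapsto E_n(x)-\kappa x$. The element $E_n(1)$ is central in $\N$, so it is a scalar $t\geq\kappa$. Thus, whatever $E_s$ may be, $E_n/t$ is a normal conditional expectation with $E_n(x)/t\geq\kappa x$, and we may replace $E$ by it. Now let $\omega$ be a state on $\M$ with normal restriction $\psi$. Then $\omega\leq\kappa^{-1}\psi\circ E$, so $\omega$ is normal.

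($\Rightarrow$) Let $E$ be the expectation from Theorem \ref{expectation}. Let $\varphi$ be a faithful normal state on $\N$, and put $\omega_0=\varphi\circ E$. We claim that there is $\kappa>0$ with $\|E(x)\|\geq\kappa\|x\|$ for all $x\in\M_+$.

Otherwise there are $x_k\in\M_+$ of norm one with $\|E(x_k)\|\to0$. Choose unit vectors $\zeta_k\in L^2(\M)$ with $\|x_k\zeta_k-\zeta_k\|\to0$, and let $\varphi_k$ be the vector state of $\zeta_k$ on $\N$. Replacing $x_k$ and $\zeta_k$ by $u_kx_ku_k^*$ and $u_k\zeta_k$ for suitable unitaries $u_k\in\N$, we may assume by \eqref{diameter} that $\|\varphi_k-\varphi\|\leq2-2\gamma$ for a fixed $\gamma>0$. Then $\ip{\varphi^{1/2}}{\varphi_k^{1/2}}\geq\gamma$ by \eqref{PS}.

Let $W_k:L^2(\N)\to L^2(\M)$ be the partial isometry with initial space $\overline{\N\varphi_k^{1/2}}$ given by $W_kx\varphi_k^{1/2}=x\zeta_k$. It intertwines the left actions of $\N$. Put $\zeta_k'=W_k\varphi^{1/2}$, and let $\chi_k$ be its vector functional on $\M$. Then $\chi_k|_{\N}\leq\varphi$ and
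\[
\ip{\zeta_k'}{\zeta_k}=\ip{\varphi^{1/2}}{\varphi_k^{1/2}}\geq\gamma.
\]
It follows that $\liminf_k\chi_k(x_k)\geq\liminf_k\|x_k\zeta_k'\|^2\geq\gamma^2$. Since $\omega_0(x_k)\to0$, this contradicts Lemma \ref{UI}, and the claim is proved.

For $x\in\M_+$ and $t>0$, put $y=(E(x)+t)^{-1/2}x(E(x)+t)^{-1/2}$. Then $\|E(y)\|\leq1$, so $\|y\|\leq1/\kappa$. That is, $\kappa x\leq E(x)+t$. Now let $t\to0$.
\end{proof}

\begin{corollary}\label{classification}
Let $\N$ be of type III$_\lambda$ with $0<\lambda\leq1$. Then $\N\subseteq\M$ is $C^*$-irreducible if and only if it is irreducible and has finite index.
\end{corollary}

\begin{proof}
The factor $\N$ is simple, so this follows from Proposition \ref{criterion} and Theorem \ref{index}.
\end{proof}

\section{Negative Results}

\subsection{Two Counterexamples}

We begin with Question \ref{Q1}.

\begin{example}\label{crossed}
Let $\N$ be of type III$_1$, with modular group $\sigma$, and let $\M=\N\rtimes_{\sigma_1}\bbZ$. Then $\N\subseteq\M$ is an irreducible inclusion of type III factors which is not $C^*$-irreducible.
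\end{example}

\begin{proof}
Each $\sigma_k$ with $k\neq0$ is outer, so the inclusion is irreducible. The factor $\M$ is of type III, because it has a faithful normal conditional expectation onto $\N$. Let $u$ be the unitary implementing $\sigma_1$, and let $E$ be any conditional expectation. Then $E(u^k)x=\sigma_k(x)E(u^k)$ for $x\in\N$, so $E(u^k)=0$ for $k\neq0$. Thus $E$ restricts to the Haar state on $C^*(u)\cong C(\mathbb T)$, where no inequality $E(f)\geq\kappa f$ can hold. Now apply Corollary \ref{classification}.
\end{proof}

For Question \ref{Q2}, we show that a generic unitary of an irreducible subfactor puts two given projections in general position. The first-order perturbation in the proof is modeled on Flanders' argument for spaces of matrices of bounded rank \cite{Flanders}.

\begin{theorem}\label{generic}
Let $\N\subseteq\M$ be an irreducible inclusion of II$_1$ factors, with trace $\tau$, and let $p,q\in\M$ be projections. Then the unitaries $u\in\N$ satisfying
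\[
\tau(q\vee upu^*)=\min\{1,\tau(p)+\tau(q)\}
\]
are dense in $\U(\N)$ for $\|\cdot\|_2$.
\end{theorem}

\begin{proof}
The function
\[
R(u)=\tau(q\wedge upu^*)=\inf_k\tau\big((qupu^*q)^k\big)
\]
is upper semicontinuous on the complete metric space $(\U(\N),\|\cdot\|_2)$. So its points of continuity are dense. By Kaplansky's formula, it suffices to show that at such a point either $q\wedge upu^*=0$ or $q\vee upu^*=1$. Replacing $p$ by $upu^*$, we may assume that the point is $u=1$.

Suppose that $e=p\wedge q$ and $f=1-p\vee q$ are both non-zero. By irreducibility, $\bigvee_{v\in\U(\N)}vev^*=1$. So there is a self-adjoint $h\in\N$ with $fhe\neq0$. The kernel projection $e_0$ of the positive element
\[
a=(1-p)+(1-q)+hfh
\]
satisfies $e_0\leq e$ and $fhe_0=0$. Hence $\tau(e_0)<\tau(e)$.

For $t\neq0$, put $u_t=e^{ith}$ and $e_t=q\wedge u_tpu_t^*$. Then $(1-q)e_t=0$ and $(1-p)u_t^*e_t=0$. In particular $\|(1-p)e_t\|\to0$ as $t\to0$. Since $f\leq1-p$ and $f\leq1-q$, we also have $f(u_t^*-1)e_t=0$. Dividing by $t$ gives $\|fhe_t\|\to0$. Therefore $\|e_tae_t\|\to0$.

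Let $s>0$. For small $t$ we have $e_t\wedge1_{[s,\infty)}(a)=0$, and so $\tau(e_t)\leq\tau(1_{[0,s)}(a))$. Letting $t\to0$ and then $s\to0$, we obtain
\[
\limsup_{t\to0}R(u_t)\leq\tau(e_0)<\tau(e)=R(1).
\]
This contradicts the continuity of $R$ at $1$.
\end{proof}

\begin{corollary}\label{join}
Let $\N\subseteq\M$ be an irreducible inclusion of II$_1$ factors. If $p\in\M$ is a projection and $n\tau(p)\geq1$, then there are unitaries $u_1,\dots,u_n\in\N$ with $\bigvee_ju_j^*pu_j=1$. Consequently, Question \ref{Q2} has a negative answer.
\end{corollary}

\begin{proof}
Applying Theorem \ref{generic} repeatedly, we find unitaries with $\tau(\bigvee_{j\leq k}u_j^*pu_j)=\min\{1,k\tau(p)\}$ for each $k\leq n$. The inclusion $L(\bbF_2)\subseteq L(\bbF_3)$ is irreducible and has infinite index. So it satisfies the condition in Question \ref{Q2}, but it is not $C^*$-irreducible by \cite[Theorem 4.4]{Rordam}.
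\end{proof}

\subsection{The Main Question Revisited}

Proposition \ref{criterion} and Theorem \ref{expectation} apply to factors of every type. Corollary \ref{classification} leaves out type III$_0$, where the bound \eqref{diameter} equals $2$ and gives no information. We make no claim about the index in that case.

Separability was used in Proposition \ref{criterion} to turn a singular state into a pseudo-expectation which is not faithful. This suggests the following question.

\begin{question}
Does every $C^*$-irreducible inclusion of factors admit a normal conditional expectation, without any assumption on the preduals?
\end{question}

\begin{thebibliography}{99}

\bibitem{Connes} A. Connes, \emph{Une classification des facteurs de type III}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 133--252.

\bibitem{CHS} A. Connes, U. Haagerup and E. St{\o}rmer, \emph{Diameters of state spaces of type III factors}, Lecture Notes in Math. \textbf{1132}, Springer, 1985, 91--116.

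\bibitem{CS} A. Connes and E. St{\o}rmer, \emph{Homogeneity of the state space of factors of type III$_1$}, J. Funct. Anal. \textbf{28} (1978), 187--196.

\bibitem{Flanders} H. Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem{Haagerup75} U. Haagerup, \emph{The standard form of von Neumann algebras}, Math. Scand. \textbf{37} (1975), 271--283.

\bibitem{Haagerup87} U. Haagerup, \emph{Connes' bicentralizer problem and uniqueness of the injective factor of type III$_1$}, Acta Math. \textbf{158} (1987), 95--148.

\bibitem{Hamana} M. Hamana, \emph{Injective envelopes of $C^*$-algebras}, J. Math. Soc. Japan \textbf{31} (1979), 181--197.

\bibitem{HM} C. Houdayer and A. Marrakchi, \emph{The classification of flows on II$_1$ factors and Connes' bicentralizer problem}, arXiv:2609.11462.

\bibitem{Izumi} M. Izumi, \emph{Inclusions of simple $C^*$-algebras}, J. Reine Angew. Math. \textbf{547} (2002), 97--138.

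\bibitem{Ozawa} N. Ozawa, \emph{Boundaries of reduced free group $C^*$-algebras}, Bull. London Math. Soc. \textbf{39} (2007), 35--38.

\bibitem{PP} M. Pimsner and S. Popa, \emph{Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 57--106.

\bibitem{Pitts} D. R. Pitts, \emph{Structure for regular inclusions. I}, J. Operator Theory \textbf{78} (2017), 357--416.

\bibitem{PZ} D. R. Pitts and V. Zarikian, \emph{Unique pseudo-expectations for $C^*$-inclusions}, Illinois J. Math. \textbf{59} (2015), 449--483.

\bibitem{Pop} F. Pop, \emph{Singular extensions of the trace and the relative Dixmier property in the type II$_1$ factors}, Proc. Amer. Math. Soc. \textbf{126} (1998), 2987--2992.

\bibitem{Popa} S. Popa, \emph{The relative Dixmier property for inclusions of von Neumann algebras of finite index}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{32} (1999), 743--767.

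\bibitem{RV} O. Regev and T. Vidick, \emph{Elementary proofs of Grothendieck theorems for completely bounded norms}, J. Operator Theory \textbf{71} (2014), 491--506.

\bibitem{Rordam} M. R{\o}rdam, \emph{Irreducible inclusions of simple $C^*$-algebras}, Enseign. Math. \textbf{69} (2023), 275--314. Numbering follows arXiv:2105.11899.

\bibitem{Tak72} M. Takesaki, \emph{Conditional expectations in von Neumann algebras}, J. Funct. Anal. \textbf{9} (1972), 306--321.

\bibitem{Tak} M. Takesaki, \emph{Theory of Operator Algebras I, II}, Springer, 1979 and 2003.

\end{thebibliography}

\end{document}
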